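\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\prob}{{\mathbb P}}
\newcommand{\expec}{{\mathbb E}}
\newcommand{\ind}{{\bf 1}}

\title{$1/f$ noise in Zhang's sandpile model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that Zhang's sandpile model produces $1/f$ noise. Consider the stationary model on $N$ sites, with additions that are uniform on $[a,b]$ and made at uniformly chosen sites. For all $0\le a<b\le 1$, the energy of any fixed site has power $(c_*+o(1))N^{-1}\log\theta$ in every frequency band $[f,\theta f]$ with $N^{-1+\epsilon}\le f\le N^{-\epsilon}$. The same holds for the energy released by the latest discharge over the boundary. The constant $c_*$ is explicit. At those frequencies in this range which are much smaller than $N^{-1/2}$, the rescaled signal converges to Gaussian $1/f$ noise.
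\end{abstract}

\section{Introduction}

Bak, Tang and Wiesenfeld \cite{BTW} put forward sandpile models as an explanation of $1/f$ noise, the common observation that a fluctuating signal carries the same power in every octave over a long range of frequencies. Zhang's model \cite{zhang} is a version of their model with continuous heights. In this paper we prove that it does produce such noise. This section is informal, and the definitions follow in Section \ref{modelsection}.

We work on a line of $N$ sites. At each time step an amount of energy, uniform on $[a,b]$, is added at a uniformly chosen site. A site whose energy reaches $1$ passes all of it to its two neighbours, and energy is lost only at the ends of the line. Fey-den Boer, Meester, Quant and Redig \cite{FMQR} showed that for $a\ge\frac12$ the energies concentrate on a single `quasi-unit' as $N\to\infty$, and they conjectured the value $\sqrt{1/2}$ for $[a,b]=[0,1]$. Fey-den Boer, Liu and Meester \cite{FLM} proved that the stationary distribution is unique for all $a<b$. There is therefore a canonical stationary process, and one can ask for its power spectrum.

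The explanation proposed in \cite{BTW} soon met with difficulties, since simulations of the original model gave a $1/f^2$ spectrum \cite{JCF,KK}. Spectra close to $1/f$ were later found, by simulation and scaling arguments, in models with dissipation in the bulk \cite{ali,DZ} and in models driven at one end or at one cross-section \cite{DP,MTZ}. The directed ladder of \cite{MTZ} was solved exactly by Yadav, Ramaswamy and Dhar \cite{YRD}; its spectrum comes from time scales that grow exponentially along the ladder. For the total energy of Zhang's model on a line, simulations in \cite{KSY} indicate a $1/f$ spectrum when the driving is at the boundary, but a Lorentzian one when it is uniform.

We show that the uniformly driven model has an exact $1/f$ spectrum all the same. It is seen in the energy of any site at a fixed distance from the boundary, and in the sizes of the discharges over the boundary. It holds for all $0\le a<b\le1$ and over all but an arbitrarily small fraction of the octaves between $1/N$ and $1$. As far as we know, this is the first proof of $1/f$ noise in an undirected, conservative and uniformly driven sandpile.

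The mechanism is as follows. A typical avalanche that reaches the boundary topples a site at distance $y\ll N$ from it exactly $y$ times. A disturbance made at distance $y$ therefore arrives at the boundary as a pulse with duration of order $y$ and height of order $1/y$. The additions are uniform in $y$, and the pulses add up to a $1/f$ spectrum. Superposing time scales is a classical way to obtain such a spectrum \cite{DH}, and diffusion with a noisy boundary is another \cite{GHJ}. Here the pile itself generates the right distribution of time scales.

The closest earlier work is that of Sadhu and Dhar \cite{SD}. For parameters where the topplings do not depend on the amounts added, they expressed the energies through the marked grain of Dhar and Pradhan \cite{DPr}. They approximated the grain near the boundary by a critical birth and death chain, and argued heuristically that the variance has a logarithmic singularity there. We use both of these ideas. For general $a$ and $b$ there is a further difficulty: the energies decide which additions start avalanches, so that the noise is not independent of the maps that transport it. We deal with this by using a norm that every toppling decreases.

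Our results concern dimension one and fixed distances from the boundary. They give the power in frequency bands, not the spectral density at a single frequency.

\section{Model definition and notation}
\label{modelsection}

Fix $0\le a<b\le1$. The sites are $1,\ldots,N$, and we write $n=N+1$. A configuration $\eta\in[0,\infty)^N$ is {\em stable} if all its coordinates are smaller than $1$. A site $z$ with $\eta_z\ge1$ may {\em topple}: its energy becomes $0$, and each of $z-1$ and $z+1$ receives $\eta_z/2$. Energy sent to $0$ or $n$ is lost.

In step $s$ we add $U_s$ at site $X_s$ of $\eta(s-1)$ and topple until we reach a stable configuration $\eta(s)$. Here $U_s$ is uniform on $[a,b]$, $X_s$ is uniform on $\{1,\ldots,N\}$, and they are independent of each other and of the past $\mathcal F_{s-1}$. The topplings of one step, if there are any, form an {\em avalanche}.

\begin{definition}
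A site is {\em full} if its energy lies in $[\frac12,1)$. A stable configuration is {\em admissible} if at most one site is not full. That site is the {\em hole}, denoted by $Y$. If all sites are full we put $Y=n$.
\end{definition}

We use three known facts. The outcome of a step does not depend on the order of the topplings \cite{FMQR}. From any stable configuration, the process is a.s.\ admissible from some time on \cite{FMQR}. For $N\ge2$ there is a unique stationary distribution \cite{FLM}, which is thus concentrated on admissible configurations.

Except in Sections \ref{avalanchesection} and \ref{boundsection}, $(\eta(t))_{t\in\mathbb Z}$ is the stationary process. We also let $\eta_0(t)$ be the energy lost at $0$ in the last avalanche, up to time $t$, that lost energy there. For $0\le x\le N$, the {\em power spectrum} $S_{N,x}$ is the measure on $[0,\frac12]$ with
$$
\mathrm{Cov}(\eta_x(0),\eta_x(t))=\int\cos(2\pi ft)\,S_{N,x}(df),\qquad t\in\mathbb Z.
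$$

Let $\bar u=(a+b)/2$ and $p(v)=\prob(v+U_1\ge1)$. The function $vp(v)$ is continuous, and strictly increasing where it is positive. It is smaller than $\bar u$ at $\frac12$, by Markov's inequality, and larger than $\bar u$ at $1$. Hence there is a unique $h\in(\frac12,1)$ with $hp(h)=\bar u$. We put
$$
\xi^\circ_s=U_s-h\ind\{h+U_s\ge1\},\qquad \sigma^2=\expec(\xi_s^\circ)^2,\qquad
\lambda=\frac{p(h)}2,\qquad c_*=\frac{\sigma^2}{4\lambda}.
$$
The $\xi^\circ_s$ are i.i.d.\ with mean zero, and $c_*>0$. For $a\ge\frac12$ we have $h=\bar u$ and $c_*=(b-a)^2/24$. For $[a,b]=[0,1]$ we have $h=\sqrt{1/2}$ and $c_*=\frac12-\frac{\sqrt2}3$.

The {\em deviation} of an admissible configuration is the vector $\phi\in\mathbb R^N$ with $\phi_z=\eta_z-h$ for $z\ne Y$ and $\phi_Y=0$. We write $Y_s$ and $\phi(s)$ for the hole and the deviation at time $s$, and $d(z)=\min(z,n-z)$.

A quantity is {\em negligible} if it is $O(N^{-k})$ for every $k$, and an event is negligible if its probability is. The positive constants $c$ and $C$ may change from line to line. They do not depend on $N$, which is always taken large.

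\section{The power spectrum}

The following theorem is our main result.

\begin{theorem}
\label{main}
Let $0\le a<b\le1$, let $x\ge0$ be an integer, and let $\epsilon>0$ and $\theta>1$. Then
$$
N\,S_{N,x}([f,\theta f])\longrightarrow c_*\log\theta\qquad\mbox{as }N\to\infty,
$$
uniformly in $N^{-1+\epsilon}\le f\le N^{-\epsilon}$.
\end{theorem}

We derive it from a description of the signal itself. For $y>0$ define the pulse
$$
H_y(r)=yr^{-2}e^{-y/r}\quad(r>0),\qquad H_y(r)=0\quad(r\le0),
$$
and let
$$
\zeta(t)=\sum_{s\le t}\xi^\circ_s\,H_{X_s}\big(\lambda(t-s+1)\big).
$$
This is a sum of independent pulses, one for each addition.

Let $\mathcal W$ be the space of real Schwartz functions $w$ for which $\hat w(f)=\int w(r)e^{-2\pi ifr}dr$ has compact support not containing $0$. Given a time scale $\ell$ and a signal $F$, we put
$$
w_t=\ell^{-1}w(t/\ell),\qquad F[w]=\sum_{t\in\mathbb Z}w_tF(t).
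$$
For large $\ell$, Poisson summation gives $\sum_tw_te^{-2\pi ift}=\hat w(\ell f)$ for $|f|\le\frac12$. In particular $\sum_tw_t=0$.

\begin{theorem}
\label{signal}
Let $a,b,x,\epsilon$ be as in Theorem \ref{main}, let $w\in\mathcal W$, and let $\ell=\ell_N\in[N^\epsilon,N^{1-\epsilon}]$. Then, as $N\to\infty$,
\begin{enumerate}
\item $N\,\expec(\eta_x[w]-\zeta[w])^2\to0$;
\item $N\,\expec\,\eta_x[w]^2\to c_*\int_0^\infty|\hat w(f)|^2f^{-1}df$;
\item if $\ell/\sqrt N\to\infty$, then $\sqrt N\eta_x[w]$ converges in distribution to a centred normal variable with the variance given in 2.
\end{enumerate}
\end{theorem}

By linearity, the convergence in 3.\ holds jointly for finitely many $w$. The limit is the Gaussian generalized process with spectral density $c_*/f$.

\medskip\noindent
{\em Proof of Theorem \ref{main}.} Take any sequence $f_N$ in the stated range and put $\ell=1/f_N$. We have
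$$
\expec\,\eta_x[w]^2=\int|\hat w(\ell f)|^2S_{N,x}(df).
$$
On $[0,\infty)$, approximate the indicator of $[1,\theta]$ from above and from below by functions $|\hat w|^2$ with $w\in\mathcal W$, and apply part 2 of Theorem \ref{signal}. \qed

\medskip
The proof of Theorem \ref{signal}, in Section \ref{signalsection}, needs a quantitative form of the quasi-unit property. We prove it in Section \ref{boundsection}.

\begin{proposition}
\label{bound}
For every $\delta>0$, the stationary probability that $\|\phi\|_2>N^\delta$ is negligible.
\end{proposition}

\noindent
{\bf Remark} In the abelian sandpile on a line with uniform additions, the hole jumps in each step to a uniformly chosen other position. The height of a site then has autocorrelation $(-1/N)^{|t|}$, and its spectrum is asymptotically flat. So the two models have entirely different noise at low frequencies.

\medskip\noindent
{\bf Remark} When $p(h)=1$, each octave in our range carries the power $\sigma^2\log2/(2N)$ asymptotically. This agrees with the simulations of \cite{SD}. Their fitted formula gives a variance of about $K'\sigma^2\log N/(2N)$ at the boundary, with $K'=1.00\pm0.01$.

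\section{Avalanches as averaging operators}
\label{avalanchesection}

We think of the energy of a full site as one {\em packet}. Let an addition at a full site $X$ start an avalanche, and suppose first that $Y=n$ or $\eta_Y=0$. The {\em range} of the avalanche is $(\alpha,\beta)=(0,Y)$ if $X<Y$, and $(\alpha,\beta)=(Y,n)$ if $X>Y$. The avalanche consists of one toppling $(i,j)$ at site $X-i+j$ for each
$$
0\le i<X-\alpha,\qquad 0\le j<\beta-X.
$$
Each toppling merges two packets and splits the result into two equal packets. The left one is next used by $(i+1,j)$ and the right one by $(i,j+1)$. If that toppling does not exist, the packet stays where it lands, or is lost. The packet originally at $z$ is used by $(X-z,0)$ if $z\le X$, and by $(0,z-X)$ if $z>X$. The added energy is the second packet of $(0,0)$.

To verify this, order the topplings in waves as in \cite{FMQR}. Wave $k$ consists of the topplings with $\min(i,j)=k$, performed from $X$ outwards. Each site holds exactly the two stated packets when its turn comes. All packets produced lie in $[\frac12,1)$, so every toppling is allowed. At the end, all sites are full except for the new hole
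\begin{equation}
\label{newhole}
Y'=\alpha+\beta-X,
\end{equation}
which has energy $0$.

A step is {\em exceptional} if $X=Y$, or if it has an avalanche while the hole has positive energy. All other steps are {\em ordinary}. If $X=Y$, then either the hole remains a hole, or it becomes full and $Y'=n$, or it topples. In the last case the description above applies with range $(0,n)$. If an avalanche reaches a hole with positive energy, then either the hole absorbs one packet and stays stable, and the range is as before, or it topples. In the latter case we regard its content as a packet, and the description again applies with range $(0,n)$.

Thus \eqref{newhole} holds for every avalanche, and the new hole always has energy $0$. It follows that in any time interval
\begin{equation}
\label{count}
\#\{\mbox{exceptional steps}\}\le1+2\#\{s:X_s=Y_{s-1}\}.
\end{equation}
The last count is stochastically dominated by a binomial variable with success probability $1/N$.

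To step $s$ we associate a linear map $A_s$, acting on vectors $\psi\in\mathbb R^N$ that vanish at the hole. If there is no avalanche, $A_s$ is the identity. Otherwise, give the packet at $z$ the {\em value} $\psi_z$, and give the added packet the value $0$. A toppling with incoming values $v$ and $v'$ gives both outgoing packets the value $(v+v')/2$. The vector $A_s\psi$ lists the values of the final packets, and vanishes at the new hole.

Subtracting $h$ from the energy of every packet, we find
\begin{equation}
\label{evolution}
\phi(s)=A_s\big(\phi(s-1)+\xi_s\delta_{X_s}\big)+\gamma_s,
\end{equation}
where
$$
\xi_s=\ind\{X_s\ne Y_{s-1}\}\big(U_s-h\ind\{\eta_{X_s}(s-1)+U_s\ge1\}\big).
$$
The term $\gamma_s$ accounts for the energy in the hole. It is zero in ordinary steps, and $\|\gamma_s\|_1\le1$ in each of the exceptional cases.

Put a {\em tag} on a packet, and at each toppling of the tagged packet let it pass to one of the two outgoing packets with equal probability. We say that the tag makes a {\em move}. Given the history of the pile, the successive moves are those of a simple random walk killed at $0$ and $n$. Moreover, $(A_s\delta_y)_z$ is the probability that a tag goes from $y$ to $z$ in step $s$. In particular, $A_s$ has nonnegative entries and does not increase $\|\cdot\|_1$. From the shape of an avalanche we read off the following.
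\begin{itemize}
\item[(T)] In one avalanche, a tag starting at $y$ makes at most $y$ moves to the left. If $\alpha<y<\beta$, it makes at least $\min(y-\alpha,\beta-y,X-\alpha,\beta-X)$ moves in total.
\end{itemize}

Let $G$ be the Green function of the killed walk, so that $G(y,z)\le2d(z)$, and let $\|\psi\|_G^2=\langle\psi,G\psi\rangle$. Toppling a site $z$ changes $\psi$ into $\psi-\psi_zG^{-1}\delta_z$, which lowers $\|\psi\|_G^2$ by exactly $\psi_z^2$. It also lowers the sum of the squared values of the packets by $(v-v')^2/2$. Summing over the topplings of step $s$, we get
\begin{equation}
\label{dissipation}
\|\psi\|_G^2-\|A_s\psi\|_G^2=\sum(v+v')^2,\qquad
\|\psi\|_2^2-\|A_s\psi\|_2^2\ge\tfrac12\sum(v-v')^2.
\end{equation}

\begin{lemma}
\label{smoothing}
Let $A=A_t\cdots A_{s+1}$, let $\psi$ vanish at $Y_s$, and let $M\ge1$ be an integer. Let $\pi_y$ be the probability that a tag at $y$ at time $s$ survives until time $t$ and makes fewer than $M$ moves. Then
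$$
\|A\psi\|_2^2\le M^{-1}\|\psi\|_G^2+\sum_y\pi_y\psi_y^2.
$$
\end{lemma}

\begin{proof}
Start from the final packet at $z$ and go back in time, choosing at each toppling one of the two incoming packets at random. The path ends at a packet that was not produced by a toppling after time $s$. The values along the path form a martingale starting at $(A\psi)_z$. A given path through $m$ topplings has probability $2^{-m}$, which is also the probability that a tag follows it forwards. Hence, summed over $z$, each packet is visited with probability at most $1$.

Stop at the $k$-th packet, where $k$ is uniform on $\{1,\ldots,M\}$, or at the end of the path if that comes first. By Jensen's inequality, $\|A\psi\|_2^2$ is at most the sum over $z$ of the mean square of the stopped value. Packets produced by topplings contribute at most $M^{-1}\sum(v+v')^2/2$, which is at most $M^{-1}\|\psi\|_G^2$ by \eqref{dissipation}. The other packets have value $0$, except for those present at time $s$. We can stop at one of these only along a path with fewer than $M$ topplings.
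\end{proof}

\section{Proof of Proposition \ref{bound}}
\label{boundsection}

In this section the process starts at time $0$ from an arbitrary admissible configuration, and all estimates are uniform in this configuration. We fix a small $\delta>0$ and put $\Lambda=\lceil N^\delta\rceil$.

Let $p_0=p(\frac12)$ if $b>\frac12$, and $p_0=p(h)/2$ otherwise, so that $p_0>0$. We call a configuration {\em responsive} if all but at most $N/10$ sites are full and satisfy $p(\eta_z)\ge p_0$. If $b>\frac12$, every admissible configuration is responsive. In any case, there is a constant $\kappa>0$ such that a configuration with $\|\phi\|_2\le2\kappa\sqrt N$ is responsive.

An avalanche is {\em left-wide} if $\alpha=0$, $\beta\ge0.7n$ and $0.2n\le X\le0.5n$. Its mirror image is {\em right-wide}. Let $\mathcal G_t$ be the event that any $\Lambda$ consecutive steps among $1,\ldots,t$ contain an avalanche of each of these two kinds.

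We need three lemmas, which are proved in the subsections below.

\begin{lemma}
\label{wide}
For $t\le N^2$, the event that $\eta(0),\ldots,\eta(t-1)$ are responsive but $\mathcal G_t$ fails is negligible.
\end{lemma}

\begin{lemma}
\label{noise}
Let $t\le2\Lambda^3N$. On $\mathcal G_t$, and outside a negligible event, we have $\|\phi(t)\|_2\le\|\phi(0)\|_2+\Lambda^{10}$. If $t\ge\Lambda^3N$, the term $\|\phi(0)\|_2$ can be omitted.
\end{lemma}

\begin{lemma}
\label{entry}
Suppose $b\le\frac12$. There is a constant $C_0$ such that, with probability at least $\frac12$, we have $\|\phi(t)\|_2\le\kappa\sqrt N$ for some $t\le C_0N$.
\end{lemma}

\noindent
{\em Proof of Proposition \ref{bound}.} Take $\delta$ so small that $\Lambda^{10}\le\kappa\sqrt N$. If $b>\frac12$, let $t_0=0$. Otherwise let $t_0$ be the first time at which $\|\phi\|_2\le\kappa\sqrt N$. By Lemma \ref{entry} and the Markov property, the event $t_0>\Lambda^3N$ is negligible.

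Restart the process at $t_0$, and discard the negligible events of Lemmas \ref{wide} and \ref{noise} for all $t\le2\Lambda^3N$. If the configuration is responsive at all times before $t$, then $\mathcal G_t$ holds, and by Lemma \ref{noise} it is responsive at time $t$ as well. By induction, $\mathcal G_t$ holds throughout. Hence $\|\phi\|_2\le\Lambda^{10}$ at time $2\Lambda^3N$ of the original process, outside a negligible event. Now start from the stationary distribution, and recall that $\delta$ is arbitrarily small. \qed

\medskip
For the last two lemmas we split off the part of $\phi$ that is driven by a martingale, as is customary for stochastic partial differential equations \cite{DPD}. Let $B(v)=\bar u-hp(h+v)$. This function is nonincreasing and Lipschitz, with $B(0)=0$ and $|B|\le1$. Applying $B$ coordinatewise, we put
$$
\nu_s=\xi_s\delta_{X_s}-N^{-1}B(\phi(s-1)).
$$
Then $\expec(\nu_s\mid\mathcal F_{s-1})=0$ and $\|\nu_s\|_1\le2$, and $\nu_s$ vanishes at $Y_{s-1}$. By \eqref{evolution} we have $\phi=\psi+\chi+\omega$, where $\psi(0)=\omega(0)=0$, $\chi(0)=\phi(0)$ and
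\begin{align}
\psi(s)&=A_s\big(\psi(s-1)+\nu_s\big),\nonumber\\
\chi(s)&=A_s\big(\chi(s-1)+N^{-1}B(\phi(s-1))\big),\label{split}\\
\omega(s)&=A_s\omega(s-1)+\gamma_s.\nonumber
\end{align}
Note that $\|\omega(t)\|_1$ is at most the number of exceptional steps up to time $t$.

\subsection{Proof of Lemma \ref{wide}}

In a responsive configuration, the next step starts an avalanche in any prescribed set of at least $N/5$ sites with probability at least $p_0/10$. Consider five consecutive steps. Let the first start any avalanche, so that the hole has energy $0$. After that, an avalanche started at $X$ moves the hole from $Y$ to $Y-X$ modulo $n$, by \eqref{newhole}. Let the second step move the hole into $[0.7n,n)$, and let the third be left-wide. Let the fourth and fifth do the mirror image of this.

Each requirement leaves at least $N/5$ sites to choose from. So, given the past, the five steps contain both kinds of avalanche or meet a configuration that is not responsive with probability at least $(p_0/10)^5$. The event in the lemma therefore has probability at most $te^{-c\Lambda}$. \qed

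\subsection{Proof of Lemma \ref{noise}}

\noindent
{\em Step 1: the motion of a tag.} Fix a history in $\mathcal G_t$. In this step, probabilities refer to the tag only. A {\em block} consists of $\Lambda$ consecutive steps among $1,\ldots,t$.

A tag that is at $y$ at the start of a block makes at least $d(y)/10$ moves in the block. Indeed, suppose that $y\le n/2$ and that it makes fewer. Then it stays in $[0.9y,1.1y]$. By (T), the left-wide avalanche alone gives it at least $\min(0.9y,0.15n)\ge y/10$ moves, a contradiction. The case $y>n/2$ is symmetric.

From any starting point, the expected number of moves made from sites with $d\le\rho$ is at most $C\rho^2$, because $G(y,z)\le2d(z)$. By the Markov property, outside a negligible event this number is at most $\Lambda\rho^2$ for all integers $\rho\ge1$. Cut time into blocks. A block that starts with $\rho\le d<2\rho$ contains at least $\rho/10$ moves from sites with $d\le3\rho$, so there are at most $90\Lambda\rho$ such blocks. Summing over powers of two, we see that for every $\rho>0$ at most $180\Lambda\rho$ blocks start with the tag alive and $d\le\rho$.

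Now let $\tau\ge\Lambda^3$. Each of the following statements holds outside a negligible event.
\begin{itemize}
\item[(i)] A tag is killed within $\Lambda^3N$ steps.
\item[(ii)] A tag that survives $\tau$ steps makes at least $\tau^2/\Lambda^4$ moves in these steps.
\item[(iii)] If $r\ge\Lambda\tau$ and a tag starts with $r\le d<2r$, then it makes at least $\tau r/\Lambda^2$ moves in any $\tau$ consecutive steps among its first $2\tau$ steps.
\end{itemize}
For (i), take $\rho=N$ above. For (ii), take $\rho=\tau/(720\Lambda^2)$; then at least $\tau/(4\Lambda)$ blocks start with $d>\rho$.

For (iii), let the tag start at $y\le n/2$. As long as it is within distance $r/2$ of $y$, it makes at most $3r$ moves to the left per step, by (T). So if it gets to distance $r/2$ within $2\tau$ steps, it does so in at most $13r\tau\le13r^2/\Lambda$ moves. This has probability at most $2e^{-c\Lambda}$. Otherwise $d\ge r/2$ throughout, and each block gives at least $r/20$ moves.

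\medskip\noindent
{\em Step 2: the vector $\psi$.} We have $\psi(t)=\sum_{s=1}^tA_t\cdots A_s\nu_s$. The terms with $s>t-\Lambda^3$ contribute at most $2\Lambda^3$ to $\|\psi(t)\|_2$. We divide the remaining times into intervals $(t-2\tau,t-\tau]$, with $\tau=2^i\Lambda^3$. For each $\tau$ we divide the sites into the inner zone $\{d<r\}$, with $r=\Lambda\tau$, and the zones $\{r\le d<2r\}$, with $r=2^j\Lambda\tau\le N$. This gives $O(\log^2N)$ pieces, and in all of them $r\le2\Lambda^4N$.

Fix a piece. Let $\nu'_s$ be the restriction of $\nu_s$ to the zone, and let $\Xi$ solve $\Xi(s)=A_s(\Xi(s-1)+\nu'_s)$ on the time interval, starting from $0$. We have
$$
\|\nu_s'\|_G^2\le Cr,\qquad\expec(\|\nu_s'\|_G^2\mid\mathcal F_{s-1})\le Cr^2/N.
$$
By \eqref{dissipation}, whatever the avalanche in step $s$ is,
$$
\|\Xi(s)\|_G^2-\|\Xi(s-1)\|_G^2\le Q_s:=2\langle\Xi(s-1),G\nu'_s\rangle+\|\nu'_s\|_G^2.
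$$
Put $V=\Lambda^2(\tau r^2/N+r)$, and stop when $\|\Xi\|_G^2$ first exceeds $V$. Up to that time, $Q_s^2\le CV\|\nu'_s\|_G^2$. Hence $|Q_s|\le CV/\Lambda$, the conditional means of the $Q_s$ add up to at most $CV/\Lambda^2$, and their conditional variances add up to at most $CV^2/\Lambda^2$.

Freedman's inequality \cite{freedman} states that a martingale starting at $0$, with increments bounded by $k$ and total conditional variance at most $v$, reaches level $m$ with probability at most $\exp(-m^2/(2v+2km))$. So $\|\Xi(t-\tau)\|_G^2\le V$, except with probability $e^{-c\Lambda}$.

On $\mathcal G_t$ we apply Lemma \ref{smoothing} to $\Xi=\Xi(t-\tau)$, the last $\tau$ steps and $M=\lceil\tau r/\Lambda^5\rceil$. Consider a tag started in the zone during the time interval. By (ii) for the inner zone and (iii) for the others, the probability that it survives until time $t$ with fewer than $M$ moves in the last $\tau$ steps is negligible. The sum $\sum_y\pi_y|\Xi_y|$ is at most $2\tau$ times the largest of these probabilities, and $|\Xi_y|\le2\tau$. Hence $\sum_y\pi_y\Xi_y^2$ is negligible, and the squared norm of the piece is at most
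$$
V/M+1\le\Lambda^7(r/N+1/\tau)+1\le C\Lambda^{11}.
$$
Summing over the pieces gives $\|\psi(t)\|_2\le\Lambda^6$ on $\mathcal G_t$, outside a negligible event.

\medskip\noindent
{\em Step 3: the vectors $\omega$ and $\chi$.} By \eqref{count}, outside a negligible event, $\|\omega(s)\|_1\le\Lambda^4$ for all $s\le t$. Since $B$ is nonincreasing and Lipschitz with $B(0)=0$, we have $|v+N^{-1}B(v)|\le|v|$ for large $N$. Hence, coordinatewise,
$$
|\chi+N^{-1}B(\phi)|\le|\chi|+CN^{-1}|\psi+\omega|.
$$
The maps $A_s$ have nonnegative entries and do not increase $\|\cdot\|_2$. So \eqref{split} gives
$$
\|\chi(t)\|_2\le\big\|A_t\cdots A_1|\phi(0)|\big\|_2+\frac CN\sum_{s<t}\|\psi(s)+\omega(s)\|_2.
$$
Since $\mathcal G_t\subset\mathcal G_s$ for $s<t$, Step 2 bounds the second term by $C\Lambda^9$. The first term is at most $\|\phi(0)\|_2$, and by (i) it is negligible if $t\ge\Lambda^3N$. \qed

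\subsection{Proof of Lemma \ref{entry}}

Since $b\le\frac12$, we have $\bar u<h$ and so $0<p(h)<1$. Thus $p$ has positive slope near $h$, and there is a constant $c_1>0$ with $vB(v)\le-c_1v^2$ for $|v|\le1$. Let $C_0$ be an integer to be chosen below. In this proof, sums over $s$ run over $0\le s<C_0N$, and the constants in $O(\cdot)$ may depend on $C_0$.

By \eqref{split},
$$
\|\chi(s+1)\|_2^2\le\|\chi(s)\|_2^2+2N^{-1}\langle\chi(s),B(\phi(s))\rangle+N^{-1}.
$$
Substitute $\chi=\phi-\psi-\omega$ in the inner product and sum over $s$. Using \eqref{count} and $\|\chi(0)\|_2^2\le N$, we obtain
\begin{equation}
\label{energy}
\frac{2c_1}N\sum_s\expec\|\phi(s)\|_2^2\le N+\frac2N\sum_s\expec|\langle\psi(s),B(\phi(s))\rangle|+O(1).
\end{equation}
We claim that the sum on the right is $O(N^{7/4})$. Granting this, the average of $\expec\|\phi(s)\|_2^2$ over $s$ is at most $N/(c_1C_0)$ for large $N$. The lemma then follows from Markov's inequality, if $C_0\ge2/(c_1\kappa^2)$.

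To prove the claim, let $D_s$ be the sum of $(v-v')^2+N^{-1}(v+v')^2$ over the topplings of step $s+1$, with values given by $\psi(s)+\nu_{s+1}$. The $\nu_s$ are martingale differences with $\|\nu_s\|_2^2\le4$ and $\|\nu_s\|_G^2\le CN$. So \eqref{dissipation} gives, for $t\le C_0N$,
\begin{equation}
\label{budget}
\expec\|\psi(t)\|_2^2=O(N),\qquad\expec\|\psi(t)\|_G^2=O(N^2),\qquad\sum_s\expec D_s=O(N).
\end{equation}
We now fix $s$, drop it from the notation, and write
$$
\langle\psi,B(\phi)\rangle=\bar u\sum_z\psi_z-h\sum_z\psi_zp(\eta_z).
$$

For the first sum, let $g(z)=\min(1,d(z)/\sqrt N)$. Then $\langle g,G^{-1}g\rangle=\frac12\sum_{z=0}^N(g(z+1)-g(z))^2\le CN^{-1/2}$, and $\|1-g\|_2\le CN^{1/4}$. Therefore
$$
\Big|\sum_z\psi_z\Big|\le CN^{-1/4}\|\psi\|_G+CN^{1/4}\|\psi\|_2,
$$
which has expectation $O(N^{3/4})$ by \eqref{budget}.

For the second sum, let $M=\lceil\sqrt N\rceil$. The sites within distance $M$ of $0$, $Y$ or $n$ contribute at most $CN^{1/4}\|\psi\|_2$. The other sites form at most two intervals, one on each side of the hole. Let $\mathcal I$ be one of them. The conditional probability that the next step starts an avalanche in $\mathcal I$ is $\varrho=N^{-1}\sum_{z\in\mathcal I}p(\eta_z)$.

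Suppose that this happens. To $z\in\mathcal I$ we assign a line of $M$ topplings, namely $(X-z,j)$ with $0\le j<M$ if $z\le X$, and $(i,z-X)$ with $0\le i<M$ if $z>X$. Each toppling lies on at most two lines. Along the line, the value starts at $\psi_z+\nu_{s+1}(z)$, and at each toppling it changes by $|v-v'|/2$ and becomes $(v+v')/2$. Compare the starting value with the value after $k$ topplings, use the Cauchy--Schwarz inequality, and average over $k\le M$. This gives
$$
(\psi_z+\nu_{s+1}(z))^2\le\sum_{\rm line}\Big(\frac{(v+v')^2}{2M}+\frac M2(v-v')^2\Big).
$$
Summing over $z$, we get $\sum_{z\in\mathcal I}\psi_z^2\le C\sqrt N(1+D_s)$ on this event. Hence $\varrho\sum_{z\in\mathcal I}\psi_z^2\le C\sqrt N(1+\expec(D_s\mid\mathcal F_s))$, and
$$
\sum_{z\in\mathcal I}|\psi_z|p(\eta_z)\le\Big(N\varrho\sum_{z\in\mathcal I}\psi_z^2\Big)^{1/2}
\le CN^{3/4}\big(1+\expec(D_s\mid\mathcal F_s)\big).
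$$
Summing over $s$ and using \eqref{budget} proves the claim. \qed

\section{Proof of Theorem \ref{signal}}
\label{signalsection}

We first prove parts 2 and 3 with $\zeta$ in place of $\eta_x$. It then only remains to prove part 1.

\subsection{The sum of pulses}

We have $\zeta[w]=\sum_s\xi^\circ_sg_s(X_s)$, where
$$
g_s(y)=\sum_tw_tH_y(\lambda(t-s+1)).
$$
Put $v=(s-1)/\ell$ and $z=y/(\lambda\ell)$. Since $H_y(r)=y^{-1}H_1(r/y)$, we have
$$
\lambda\ell\,g_s(y)=\sum_tw_tH_z(t/\ell-v).
$$
This is a Riemann sum for $\Gamma(v,z)=\int w(r)H_z(r-v)dr$, and it converges locally uniformly on $\{z>0\}$. We claim that
\begin{equation}
\label{dominate}
|\lambda\ell\,g_s(y)|\le C(1+|v|+z)^{-2}.
\end{equation}
The function $H_z$ is unimodal, with integral $1$ and maximum at most $C/z\le C\ell$. Hence $\ell^{-1}\sum_tH_z(t/\ell-v)\le C$, which settles the case $|v|+z\le1$. In the other case, subtract $H_z(-v)$ from each $H_z(t/\ell-v)$, using $\sum_tw_t=0$. For $|t|/\ell\le(|v|+z)/2$, use $|H_z'(r)|\le C(z+|r|)^{-2}$. For the other $t$, use the rapid decay of $w$, the bound on the sum just obtained, and $H_z(-v)\le C$. This proves \eqref{dominate}.

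By independence and dominated convergence,
$$
N\,\expec\,\zeta[w]^2=\sigma^2\sum_s\sum_{y=1}^Ng_s(y)^2\longrightarrow\frac{\sigma^2}\lambda\int_0^\infty\!\!\int_{\mathbb R}\Gamma(v,z)^2\,dv\,dz.
$$
Now $\hat H_z(f)=\hat H_1(zf)$ and $\int H_1^2=\frac14$. Applying Plancherel's theorem twice, we find that the double integral equals
$$
\int_{\mathbb R}|\hat w(f)|^2\int_0^\infty|\hat H_1(zf)|^2dz\,df
=\int_{\mathbb R}\frac{|\hat w(f)|^2}{8|f|}df=\frac14\int_0^\infty\frac{|\hat w(f)|^2}fdf.
$$
This is part 2 for $\zeta$. The summands of $\sqrt N\zeta[w]$ are independent, centred and bounded by $C\sqrt N/\ell$. So part 3 for $\zeta$ follows from Lindeberg's theorem.

\subsection{A typical avalanche near the boundary}

From now on vectors also have a coordinate $0$, and $\phi_0=\eta_0-h$. We do not include it in $\|\phi\|_2$. We call an avalanche with $\alpha=0$ a {\em left avalanche}; it loses exactly one packet at $0$. In such a step, $A_s$ erases coordinate $0$ and then puts the value of the lost packet there. With this convention \eqref{evolution} remains true. Vectors are extended by zero beyond $N$.

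In a left avalanche, a tag starting at $y\le X$ stops at its $y$-th move to the left, unless it first makes $\beta-X$ moves to the right. In the former case, its final position is the number of moves it made to the right. Without the restriction, this number is a sum of $y$ independent variables that equal $j\ge0$ with probability $2^{-j-1}$. Let $(Z_k)$ be the critical branching process with this offspring distribution, and let $P_y$ be its law when $Z_0=y$. We define
$$
(T\psi)_z=\sum_{y\ge1}\psi_yP_y(Z_1=z)\quad(z\ge0),\qquad q_k(y)=(T^k\delta_y)_x.
$$

Put $m=k+1$. It is classical \cite{harris} that $P_1(Z_k>0)=1/m$, and that given survival, $Z_k$ is geometric on $\{1,2,\ldots\}$ with mean $m$. So for $m\ge3$ and $y\ge0$,
$$
q_k(y)=
\begin{cases}
\displaystyle\sum_{j=1}^x\binom yj\binom{x-1}{j-1}m^{-2j}\Big(1-\frac1m\Big)^{x+y-2j}&\mbox{if }x\ge1,\\[3mm]
\displaystyle\Big(1-\frac1m\Big)^y-\Big(1-\frac1{m-1}\Big)^y&\mbox{if }x=0.
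\end{cases}
$$
In both cases $q_k(y)=m^{-1}F(y/m,1/m)$, where $F$ is smooth on $[0,\infty)\times[0,\frac13]$ and $F(v,0)=ve^{-v}$. The function $F$ and its derivatives up to order two are $O(e^{-v/2})$. Also $q_0=\delta_x$ and $q_1(y)=O(e^{-y/2})$. Hence, for all $k\ge0$,
\begin{align}
q_k(y)&\le Cm^{-1}e^{-y/(3m)}&&(y\ge0),\label{k1}\\
|q_k(y+1)-2q_k(y)+q_k(y-1)|&\le Cm^{-3}&&(y\ge1),\label{k2}\\
|q_k(y)-H_y(m)|&\le Cm^{-2}e^{-y/(3m)}&&(y\ge1).\label{k3}
\end{align}

\subsection{The number of left avalanches}

Let $\Lambda=\lceil N^\delta\rceil$, where $\delta>0$ will be small compared with $\epsilon$. For $s\le t$, let $K_{s,t}$ be the number of left avalanches in steps $s+1,\ldots,t$.

\begin{lemma}
\label{good}
Outside a negligible event, the following hold at all times in $[-N,N]$.
\begin{enumerate}
\item $\|\phi(s)\|_2\le\Lambda$.
\item Any $\Lambda$ consecutive steps contain an avalanche.
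\item $|K_{s,t}-\lambda(t-s)|\le\Lambda^2\sqrt{t-s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from Proposition \ref{bound}, and part 2 from part 1 and Lemma \ref{wide}. For part 3, \eqref{newhole} shows that in an ordinary step
$$
K_{s-1,s}=\Big(1-\frac{X_s}n\Big)\ind\{\mbox{step $s$ has an avalanche}\}-\frac{Y_s-Y_{s-1}}n.
$$
In an exceptional step the two sides differ by at most $3$. By \eqref{count}, outside a negligible event there are at most $\Lambda$ such steps. The last term telescopes. When $\|\phi(s-1)\|_2\le\Lambda$, the first term on the right has conditional mean
$$
\frac1N\sum_{z=1}^N\Big(1-\frac zn\Big)p(\eta_z(s-1))=\lambda+O(\Lambda N^{-1/2}).
$$
Since $t-s\le2N$, these errors add up to $O(\Lambda\sqrt{t-s})$. Azuma's inequality finishes the proof.
\end{proof}

We call the event of Lemma \ref{good} $\mathcal E$. Both $\eta_x[w]$ and $\zeta[w]$ are bounded by a power of $N$, so it suffices to estimate their difference on $\mathcal E$.

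\subsection{Proof of part 1}

We write $P\preceq Q$ if $P$ is at most $\Lambda^CQ$ plus a negligible quantity, with an exponent $C$ that does not depend on $\delta$. Let $R=\lceil\sqrt{\ell N}\rceil$, and take $\delta$ so small that $\Lambda\ell\le R/2$ and $\Lambda^2R\le N$. By the rapid decay of $w$, we may restrict sums against $w_t$ to $|t|\le\Lambda\ell$, at a negligible cost.

Let $T_s=T$ if step $s$ has a left avalanche, and let $T_s$ be the identity $I$ otherwise. By \eqref{evolution},
$$
\phi(s)=T_s\phi(s-1)+\xi^\circ_s\delta_{X_s}+e_s,
$$
where
\begin{equation}
\label{error}
e_s=(A_s-T_s)\phi(s-1)+\xi_s(A_s-I)\delta_{X_s}+(\xi_s-\xi_s^\circ)\delta_{X_s}+\gamma_s.
\end{equation}
Iterating from time $-R$ gives the exact identity
\begin{equation}
\label{duhamel}
\phi_x(t)=\langle q_{K_{-R,t}},\phi(-R)\rangle+\sum_{s=-R+1}^t\langle q_{K_{s,t}},\xi^\circ_s\delta_{X_s}+e_s\rangle.
\end{equation}

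Fix $-R\le s\le t$, and write $u=t-s+1\le2R$, $m=K_{s,t}+1$ and $q=q_{K_{s,t}}$. On $\mathcal E$ we have $|m-\lambda u|\le2\Lambda^2\sqrt u$, and hence $u/\Lambda^5\le m\le u$. From \eqref{k1}, \eqref{k3} and $|H'_y(r)|\le Cr^{-2}e^{-y/(3r)}$ we get
\begin{equation}
\label{pulse}
q(y)\preceq u^{-1}\ind\{y\le\Lambda u\},\qquad
|q(y)-H_y(\lambda u)|\preceq u^{-3/2}\ind\{y\le\Lambda u\},
\end{equation}
the first bound for $y\ge0$ and the second for $y\ge1$.

We call step $s$ {\em $r$-special} if $X_s$ is within distance $r$ of $0$, $Y_{s-1}$ or $n$. Given the past, this has probability at most $(4r+1)/N$. Let $J_s(r)$ be the number of $r$-special steps among $s-\Lambda,\ldots,s$. We also put
$$
J'_s(r)=\ind\{X_s\le r,\ \xi_s\ne\xi^\circ_s,\ \|\phi(s-1)\|_2\le\Lambda\}.
$$
For $r\ge1$, the conditional probability that $J'_s(r)=1$ is at most $C\Lambda\sqrt r/N$. Indeed, if $X_s=y$ is not the hole, then $\xi_s\ne\xi^\circ_s$ with probability at most $C|\phi_y(s-1)|$.

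\begin{lemma}
\label{local}
On $\mathcal E$, for $-R<s\le t$,
$$
\big|\langle q,\xi^\circ_s\delta_{X_s}+e_s\rangle-\xi^\circ_sH_{X_s}(\lambda u)\big|
\preceq u^{-3/2}J_s(4\Lambda u)+u^{-1}\big(J_s(0)+J'_s(\Lambda u)\big).
$$
\end{lemma}

\begin{proof}
By \eqref{pulse}, replacing $q(X_s)$ by $H_{X_s}(\lambda u)$ costs $\preceq u^{-3/2}J_s(4\Lambda u)$, and the third term in \eqref{error} contributes $\preceq u^{-1}J'_s(\Lambda u)$. The fourth term contributes $\preceq u^{-1}$, and only if step $s$ is exceptional. In that case an addition was made to the hole, either in step $s$ or since the previous avalanche. So $J_s(0)\ge1$, by part 2 of Lemma \ref{good}.

For the first two terms of \eqref{error}, we claim that
\begin{equation}
\label{oneavalanche}
|\langle q,A_s\delta_y\rangle-q(y)|\preceq u^{-2}\ind\{y\le\Lambda u\}
\end{equation}
for all $y\in\{1,\ldots,N\}$ other than the hole, and that the same holds for $T_s$. The inner product is the mean of $q$ at the final position of a tag from $y$. It makes a negligible difference that this tag may be killed at $n$, since $q(n)$ is negligible. By (T), the tag makes at most $y$ moves to the left.

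If $y>\Lambda u$, the tag therefore ends below $y/4$ only with probability $e^{-cy}$. By \eqref{k1}, $q$ is negligible from $y/4$ on, and \eqref{oneavalanche} follows. If $y\le\Lambda u$, the mean number of moves is at most $2y$. By \eqref{k2} and optional stopping, the left side of \eqref{oneavalanche} is $\preceq ym^{-3}\preceq u^{-2}$. The same argument applies to $T_s$.

It follows that the second term in \eqref{error} contributes $\preceq u^{-2}J_s(4\Lambda u)$. Since $A_s$ and $T_s$ treat the old coordinate $0$ in the same way, the first term contributes
$$
\preceq u^{-2}\sum_{1\le y\le\Lambda u}|\phi_y(s-1)|\preceq u^{-3/2}.
$$

It remains to see that this last contribution is negligible when $J_s(4\Lambda u)=0$. We need only consider $y\le\Lambda u$. The previous avalanche was not $4\Lambda u$-special, so by \eqref{newhole} it left the hole beyond $4\Lambda u$. Hence $Y_{s-1}>4\Lambda u$. If step $s$ has no left avalanche, then $A_s\delta_y=\delta_y=T_s\delta_y$. If it has one, then $X_s$ and $\beta-X_s$ both exceed $4\Lambda u$. The tag then moves as it does under $T$, unless it makes $4\Lambda u$ moves to the right before making $y$ moves to the left. This has negligible probability.
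\end{proof}

If $x\ge1$, there is one more error, since $\eta_x(t)-h$ and $\phi_x(t)$ differ when $Y_t=x$. By \eqref{newhole}, the last avalanche up to time $t$ was then $x$-special. So on $\mathcal E$ this error is at most $J_t(4\Lambda)$, which is covered by the bound in Lemma \ref{local} for $u=1$.

We now multiply these errors by $|w_t|$ and sum over $s$ and $t$. Let $j_s$ be adapted indicators whose conditional probabilities given the past are at most $\pi$, and let $a_s\ge0$ be deterministic. Splitting off the compensator gives
\begin{equation}
\label{second}
\expec\Big(\sum_sa_sj_s\Big)^2\le2\Big(\pi\sum_sa_s\Big)^2+2\pi\sum_sa_s^2.
\end{equation}
This applies to $J'_s$, and to each of the $\Lambda+1$ summands of $J_s$.

Group the pairs $(s,t)$ according to $\rho\le u<2\rho$, where $\rho\le2R$ is a power of two. For a given $\rho$, let $a_s$ be the sum of $|w_t|$ over the $t$ concerned. Then
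$$
\sum_sa_s\le C\rho,\qquad\max_sa_s\le C\min(1,\rho/\ell).
$$
The errors in this group are of two kinds. The first has size $\preceq\rho^{-3/2}$ and $\pi\preceq\rho/N$. The second has size $\preceq\rho^{-1}$ and $\pi\preceq\sqrt\rho/N$. In both cases \eqref{second} bounds the second moment of their weighted sum by
$$
\preceq\frac\rho{N^2}+\frac{\min(1,\rho/\ell)}{N\sqrt\rho}\le\frac{2R}{N^2}+\frac1{N\sqrt\ell}\le CN^{-1-\epsilon/2}.
$$
There are only $O(\log N)$ values of $\rho$.

Finally, we treat the first term in \eqref{duhamel}. Here $u\ge R/2$, so that $m\ge2$ and $q(0)=0$ on $\mathcal E$. By \eqref{pulse} and $\|\phi(-R)\|_2\le\Lambda$,
$$
\Big|\sum_tw_t\langle q_{K_{-R,t}},\phi(-R)\rangle\Big|\preceq R^{-1}+\Big(\sum_{y\ge1}g_{-R}(y)^2\Big)^{1/2}.
$$
By \eqref{dominate}, the last sum is at most $C\ell^2R^{-3}$. The square of the right side is therefore at most $CN^{-1-\epsilon/2}$.

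Since $\sum_tw_t=0$, we have shown that
$$
\expec\Big(\eta_x[w]-\sum_{s>-R}\xi^\circ_sg_s(X_s)\Big)^2\preceq N^{-1-\epsilon/2}.
$$
For small $\delta$ this is $o(1/N)$. The terms of $\zeta[w]$ with $s\le-R$ have total variance $o(1/N)$, by \eqref{dominate} and because $R/\ell\to\infty$. This proves part 1, and with it Theorem \ref{signal}. \qed

\end{document}
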